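\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\Itgr}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Dirac operators on Lipschitz manifolds]{Dirac operators and Connes' trace theorem on Lipschitz manifolds}
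\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Lipschitz Riemannian manifolds carry a Dirac operator for which Connes' trace theorem holds. Let $X$ be a closed Lipschitz manifold of dimension at least three, with an arbitrary bounded measurable metric. We prove that Clifford multiplication on measurable spinors is the symbol of a self-adjoint operator obeying Weyl's law if and only if $X$ is orientable in complex $K$-theory. Every such operator has a $C^*$-algebraic principal symbol mapping and satisfies Connes' trace formula. The result applies to all measurable metrics on spin$^c$ manifolds, to all oriented Lipschitz four-manifolds, and to manifolds with no smooth or piecewise linear structure.
\end{abstract}

\maketitle

\section{Introduction}

The starting point of this paper is the $C^*$-algebraic treatment of the principal symbol by Sukochev and Zanin \cite{SZ} and by McDonald, Sukochev and Zanin \cite{MSZ}. There the symbol is a $*$-homomorphism on the algebra generated by multiplication operators and homogeneous Fourier multipliers, and Connes' trace theorem \cite{Connes} is proved with no smoothness assumption on the symbol. The problem of passing to spaces with a non-trivial cosphere bundle is raised at the end of \cite{MSZ}. For smooth compact manifolds it was solved in \cite{KSZ}; see also \cite{Ponge}.

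In these works the symbols are rough, but the geometry is smooth. The definition of a spectral triple involves only Lipschitz functions, and every topological manifold of dimension other than four has a Lipschitz structure \cite{Sul79}. It is therefore natural to ask for the same theory on a closed Lipschitz $n$-manifold $X$ with a bounded measurable Riemannian metric $g$.

The difficulty is to find the Dirac operator. Spinors and Clifford multiplication $c$ make sense almost everywhere. What is needed is a self-adjoint operator $D$ on $L_2(X,\Cplx^N)$, $N=2^{\lfloor n/2\rfloor}$, with compact resolvent and with
\begin{equation}\label{intro dirac}
 i[D,\phi]=c(d\phi),\quad \phi\in\mathrm{Lip}(X).
\end{equation}
The classical formula for $D$ differentiates an orthonormal frame, and here it has no meaning.

We solve this existence problem for all $n\geq3$. Our main result (Theorem \ref{main thm}) states that, \emph{whatever the metric $g$, there is an operator satisfying \eqref{intro dirac} and Weyl's law if and only if $X$ is $K$-orientable}. For every such operator, the $C^*$-algebra $\Pi$ generated by $L_\infty(X,M_N(\Cplx))$ and $\sgn(D)$ has a principal symbol mapping (Theorem \ref{symbol thm}), and
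\begin{equation*}
 \varphi\big(T(1+D^2)^{-n/2}\big)=\frac1{n(2\pi)^n}\int_{S^*X}\tr\,\sym(T),\quad T\in\Pi,
\end{equation*}
for every continuous normalised trace $\varphi$ on $\Lc_{1,\infty}$ (Theorem \ref{ctt}). The only obstruction is thus a homotopy invariant of $X$.

Analysis on Lipschitz manifolds has so far rested on differential forms. Teleman \cite{Teleman} constructed the signature operator, Connes, Sullivan and Teleman \cite{CST} developed the associated quantised calculus, and Weyl's law for the scalar Laplacian of a measurable metric is proved in \cite{BNR}. The signature operator acts on a bundle of rank $2^n$. The known constructions on spinors need more regularity, such as a metric of class $W^{1,p}$ with $p>n$ \cite{CHS} or a metric with controlled singularities \cite{Lott}. As far as we know, our existence theorem is new already for measurable metrics on a torus.

The closest result is due to Gao \cite{Gao}, who recently proved a conjecture of Sullivan \cite{Sul95}. If a Lipschitz manifold has a cotangent structure given by Whitney flat coframes, and the resulting Dirac operators are locally essentially self-adjoint on Lipschitz spinors, then the manifold is smoothable. We impose no cotangent structure and do not prescribe the domain. Theorem \ref{main thm} shows that, for Dirac operators in the sense of spectral triples, smoothability is replaced by $K$-orientability.

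The existence proof starts from a degree one map $f:P\to X$, where $P$ is a spin$^c$ manifold with conical singularities and a very large metric. We change the Dirac operator of $P$ in two ways, each of which moves the resolvent very little. Thin connected sums make $f$ injective outside a set of small volume. Rapid divergence-free oscillations of the frame bring the metric down to $f^*g$. The operator $D$ is the limit of these changes. The oscillations are modelled on Nash's twist \cite{Nash}, and the use of an increasing $L_2$-norm is familiar from convex integration \cite{DLS}. That surgery has little effect on Dirac operators goes back to B\"ar \cite{Bar}, and in codimension two to Ammann, Dahl and Humbert \cite{ADH}. The symbol is obtained by blowing up at Lebesgue points, in the spirit of the proof of Weyl's law in \cite{AHT}.

\section{Preliminaries}

\subsection{Notations and conventions}
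Throughout, $n\geq3$, $N=2^{\lfloor n/2\rfloor}$, $B^n$ is the open unit ball and $c_n=N\Vol(B^n)/(2\pi)^n$. Sections are regarded as half-densities, so that $L_2$-spaces do not depend on a metric. If $n$ is even, spinors are graded, and Dirac operators and their perturbations are odd.

The singular values of a compact operator $T$ are $\mu(k,T)$, $k\geq1$. The ideal $\Lc_{p,\infty}$ is defined by the quasi-norm $\|T\|_{p,\infty}=\sup_kk^{1/p}\mu(k,T)$, which is equivalent to a norm if $p>1$. If $D$ is self-adjoint with compact resolvent, then $R_D=(D-i)^{-1}$, and $\Nc_D(\lambda)$ is the number of eigenvalues of $D$ in $[-\lambda,\lambda]$. We use three known facts.
\begin{enumerate}
\item[(F1)] If $T$ maps boundedly into $H^1(\Omega)$, where $\Omega\subset\Rl^n$ is a bounded Lipschitz domain, then $\|\phi T\|_{n,\infty}\leq C\|\phi\|_{L_n(\Omega)}$ \cite{Cwikel}.
\item[(F2)] A compactly supported classical pseudodifferential operator $T$ of order $-1$ with principal symbol $\sigma$ satisfies $\lim_k k\mu(k,T)^n=\frac{1}{n(2\pi)^n}\int_{|\xi|=1}\tr|\sigma|^n$. The set of operators for which the limit exists is closed in $\Lc_{n,\infty}$, and the limit is continuous on it \cite{BS}.
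\item[(F3)] Let $0\leq V\in\Lc_{1,\infty}$ have the ordered eigenbasis $\{e_k\}$, and let $T$ be bounded. For every trace $\varphi$ on $\Lc_{1,\infty}$ we have $\varphi(TV)=\varphi(\diag\langle e_k,TVe_k\rangle)$. This number is zero if $\sum_k\langle e_k,TVe_k\rangle$ has bounded partial sums \cite{KLPS}, \cite[Section 11.2]{LSZ}.
\end{enumerate}
A trace is normalised if $\varphi(\diag\{1/k\})=1$. A continuous trace vanishes on operators with $\mu(k,T)=o(1/k)$.

\subsection{Lipschitz manifolds}
From now on $X$ is a closed connected Lipschitz $n$-manifold. The metric $g$ is measurable, and is bounded with bounded inverse in each chart of a finite atlas. By \cite{LV} we may regard $X$ as a Lipschitz neighbourhood retract in some $\Rl^d$. We dilate the embedding so that $g$ is dominated by the Euclidean metric.

A \emph{$K$-orientation} is a class in the complex $K$-homology group $K_n(X)$ whose restriction to every coordinate ball $B$ generates $K_n(B)=\Itgr$ (locally finite $K$-homology). As $X$ is connected, it is enough to check this for one ball.

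We need two results from topology. The first is Sullivan's deformation theorem \cite{Sul79}, \cite[Section 3]{TV}. It is valid in every dimension, including four.

\begin{thm}\label{deformation}
A bi-Lipschitz embedding $2B^n\to\Rl^n$ which is sufficiently close to the identity in the uniform norm agrees on $B^n$ with a bi-Lipschitz homeomorphism of $\Rl^n$ supported in $2B^n$.
\end{thm}

Choose connected stably complex manifolds $M_i$ of dimension $2i$, $i\geq2$, which have Todd genus zero and which, together with $\Cplx P^1$, are polynomial generators of the complex bordism ring. For the second result see \cite{Baas} and \cite[Chapters VIII and IX]{Rudyak}.

\begin{thm}\label{baas}
Complex bordism with Baas--Sullivan singularities $M_2,M_3,\ldots$ is isomorphic, as a homology theory, to connective complex $K$-homology.
\end{thm}

\subsection{Dirac operators}
A \emph{Clifford multiplication} for $g$ is a measurable, fibrewise linear map $c$ from $T^*X$ to Hermitian $N\times N$ matrices with $c(\xi)^2=|\xi|_g^2$.

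\begin{defi}\label{dirac def}
A Dirac operator on $(X,g)$ is a self-adjoint operator $D$ on $H=L_2(X,\Cplx^N)$ with compact resolvent, such that every Lipschitz function $\phi$ preserves $\dom(D)$ and $i[D,\phi]=c(d\phi)$, where $c$ is a Clifford multiplication for $g$. It obeys Weyl's law if
\begin{equation*}
 \Nc_D(\lambda)\sim c_n\Vol(X,g)\lambda^n,\quad\lambda\to\infty.
\end{equation*}
\end{defi}

Thus $(\mathrm{Lip}(X),H,D)$ is a spectral triple, and it defines a class $[D]\in K_n(X)$.

\section{Construction of the principal symbol}

Let $D$ be a Dirac operator on $(X,g)$. Assign measurably to each point $x$ a chart $O\ni x$ from a finite atlas, and identify $O$ with a subset of $\Rl^n$. For $t>0$ define a partial isometry $U_{x,t}:L_2(\Rl^n,\Cplx^N)\to H$ by
\begin{equation*}
 (U_{x,t}w)(y)=t^{-n/2}1_O(y)\,w\big((y-x)/t\big).
\end{equation*}
Then $U_{x,t}^*U_{x,t}\to1$ strongly as $t\to0$. A bounded family $\{T_t\}_{t>0}$ of operators on $H$ has the \emph{blow-up} $T_x$ at $x$ if $T_tU_{x,t}-U_{x,t}T_x\to0$ strongly, and the same holds for the adjoints. Blow-ups are compatible with sums, products, adjoints and uniform limits, and $\|T_x\|\leq\sup_t\|T_t\|$. Multiplication by $a\in L_\infty(X,M_N(\Cplx))$ has the blow-up $a(x)$ at each Lebesgue point. Let $D_x$ be the constant coefficient operator $c_x(-i\nabla)$ on $\Rl^n$.

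\begin{lem}\label{blowup lemma}
For almost every $x$, and for every bounded function $F$ on $\Rl$ with finitely many discontinuities, the family $F(tD)$ has the blow-up $F(D_x)$ at $x$.
\end{lem}
\begin{proof}
Let $\{e_k\}$ be an eigenbasis of $D$, with eigenvalues $\lambda_k$. The vectors $e_k(x)$ span $\Cplx^N$ for almost every $x$, since otherwise some non-zero section would be orthogonal to every $e_k$. Take such an $x$ which is an $L_2$-Lebesgue point of $c$ and of every $e_k$. For $\phi\in C_c^\infty(\Rl^n)$ put $\phi^t=\phi((\cdot-x)/t)$, $u_t=t^{-n/2}\phi^te_k$ and $w=\phi\, e_k(x)$. We have
\begin{equation*}
 tDu_t=t\lambda_ku_t-it^{-n/2}c\big((d\phi)^t\big)e_k.
\end{equation*}
Hence $u_t-U_{x,t}w\to0$ and $tDu_t-U_{x,t}D_xw\to0$. The vectors $w$ span a core for $D_x$, so $(tD\pm i)^{-1}$ has the blow-up $(D_x\pm i)^{-1}$. The Stone--Weierstrass theorem gives the assertion for $F\in C_0(\Rl)$.

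For general $F$, let $F_1\in C_c(\Rl)$ vanish near the discontinuities of $F$. The assertion for $F_1$ and $FF_1$ gives the required convergence on the range of $F_1(D_x)$. These ranges span a dense subspace, because $D_x$ has no eigenvalues.
\end{proof}

\begin{thm}\label{symbol thm}
Let $\Pi$ be the $C^*$-algebra generated by $L_\infty(X,M_N(\Cplx))$ and $\sgn(D)$. There is a unique $*$-homomorphism $\sym:\Pi\to L_\infty(S^*X,M_N(\Cplx))$ with
\begin{equation*}
 \sym(a)(x,\xi)=a(x),\quad \sym(\sgn(D))(x,\xi)=c_x(\xi)/|\xi|_g.
\end{equation*}
\end{thm}
\begin{proof}
We have $\sgn(tD)=\sgn(D)$. By Lemma \ref{blowup lemma}, each generator, viewed as a constant family, has a blow-up almost everywhere. This blow-up is the Fourier multiplier with the displayed symbol. Hence every $T\in\Pi$ has, at almost every $x$, a blow-up which is a Fourier multiplier, homogeneous of degree zero and of norm at most $\|T\|$. Let $\sym(T)(x,\cdot)$ be its symbol. Uniqueness is clear.
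\end{proof}

\begin{lem}\label{fatou lemma}
Let $T_t\geq0$ be a bounded family whose blow-up at almost every $x$ is a Fourier multiplier with symbol $\sigma(x,\cdot)$. Put $\tau(x)=(2\pi)^{-n}\int\tr\,\sigma(x,\xi)\,d\xi$. Then
\begin{equation*}
 \liminf_{t\to0}t^n\Tr(T_t)\geq\int_X\tau(x)\,dx.
\end{equation*}
If $t^n\Tr(T_t)\to\int_X\tau\,dx<\infty$, then for every cube $Q\subset\Rl^n$ the functions $\tau_t(x)=|Q|^{-1}\Tr(1_QU_{x,t}^*T_tU_{x,t}1_Q)$ converge to $\tau$ in measure.
\end{lem}
\begin{proof}
Computing the trace in a basis of $L_2(Q,\Cplx^N)$ and using Fatou's lemma, we get $\liminf\tau_t(x)\geq|Q|^{-1}\Tr(1_QT_x1_Q)=\tau(x)$. Let $K$ be a finite disjoint union of compact sets, on each of which the assigned chart is constant. For small $t$ we have $\int_K1_{x+tQ}\,dx\leq t^n|Q|$, and so $\int_K\tau_t\,dx\leq t^n\Tr(T_t)$. Since $X\setminus K$ may have arbitrarily small measure, Fatou's lemma gives the first assertion. Under the second hypothesis $\int_K(\tau-\tau_t)_+\to0$ by dominated convergence, and therefore $\limsup\int_K|\tau_t-\tau|\leq\int_{X\setminus K}\tau$.
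\end{proof}

Taking $T_t=1_{[-1,1]}(tD)$, we see that every Dirac operator satisfies
\begin{equation}\label{lower weyl}
 \liminf_{\lambda\to\infty}\lambda^{-n}\Nc_D(\lambda)\geq c_n\Vol(X,g).
\end{equation}

\section{Connes' Trace Formula}

Weyl's law says that nothing is lost in Lemma \ref{fatou lemma}. This has an analytic consequence and a topological one.

\begin{thm}\label{ctt}
Let $D$ be a Dirac operator on $(X,g)$ which obeys Weyl's law. For every $T\in\Pi$ and every continuous normalised trace $\varphi$ on $\Lc_{1,\infty}$,
\begin{equation*}
 \varphi\big(T(1+D^2)^{-n/2}\big)=\frac1{n(2\pi)^n}\int_{S^*X}\tr\,\sym(T),
\end{equation*}
where $S^*X$ carries the Liouville measure of $g$.
\end{thm}
\begin{proof}
Denote the right hand side by $I(T)$, so that $I(1)=c_n\Vol(X,g)$. We may assume $0\leq T\leq1$. Put $E_t=1_{[-1,1]}(tD)$ and apply Lemma \ref{fatou lemma} to $E_tTE_t$ and to $E_t(1-T)E_t$. The two lower bounds are $I(T)$ and $I(1-T)$, and their sum is $\lim t^n\Tr(E_t)$. Hence $t^n\Tr(TE_t)\to I(T)$.

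Order the eigenbasis by $|\lambda_k|$. By Weyl's law $(1+\lambda_k^2)^{-n/2}\sim I(1)/k$, and the Ces\`aro means of $b_k=\langle e_k,Te_k\rangle-I(T)/I(1)$ tend to zero. By (F3), it remains to show that $\varphi(\diag\{b_k/k\})=0$. Let $b'_k$ be the average of $b_l/l$ over the dyadic block $[2^j,2^{j+1})$ containing $k$. Summation by parts gives $b'_k=o(1/k)$, so $\varphi(\diag\{b'_k\})=0$. The sequence $b_k/k-b_k'$ is $O(1/k)$ and has bounded partial sums, so (F3) completes the proof.
\end{proof}

\begin{thm}\label{necessity}
If a Dirac operator $D$ on $(X,g)$ obeys Weyl's law, then $[D]$ is a $K$-orientation of $X$.
\end{thm}
\begin{proof}
For $F\in C_c(\Rl)$, Weyl's law allows us to apply the second part of Lemma \ref{fatou lemma} to $|F|^2(tD)$. A diagonal argument gives a sequence $t\to0$ and a point $x$ as in Lemma \ref{blowup lemma} such that
\begin{equation*}
 \|F(tD)U_{x,t}1_Q\|_2\to\|F(D_x)1_Q\|_2
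\end{equation*}
for a countable dense set of $F$ and an exhausting sequence of cubes $Q$. Strong convergence and convergence of Hilbert--Schmidt norms together imply that $\|(F(tD)U_{x,t}-U_{x,t}F(D_x))1_Q\|_2\to0$. Thus, along this sequence,
\begin{equation}\label{norm blowup}
 \|F(tD)\phi^t-U_{x,t}F(D_x)\phi\, U_{x,t}^*\|\to0,\quad F\in C_0(\Rl),\ \phi\in C_0(B^n).
\end{equation}

Consider an unbounded cycle $A$ over $C_0(B^n)$ with $\|[A,\phi]\|\leq C\|\nabla\phi\|_\infty$. Its class in $K_n(B^n)=\Itgr$ is the value on the Bott element of the asymptotic morphism $F\otimes\phi\mapsto F(A/s)\phi$, $s\to\infty$ \cite{CH,HG}. These maps become multiplicative at a rate which depends only on $C$. Hence there are $s$, $\eta>0$ and finitely many pairs $(F,\phi)$, depending only on $C$, such that the class is determined once the compact operators $F(A/s)\phi$ are known to within $\eta$ in norm.

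The operators $tD$, with the representations $\phi\mapsto\phi^t$, satisfy this bound uniformly in $t$, and so does $D_x$. By \eqref{norm blowup} they have the same class when $t$ is a small term of our sequence. The class of $tD$ is the restriction of $[D]$ to $x+tB^n$, and the class of $D_x$ is a generator.
\end{proof}

\section{Perturbations of smooth Dirac operators}

We now prepare the existence proof. Let $P$ be a smooth $n$-manifold, not necessarily compact or connected. Let $\kappa$ be a smooth metric of finite volume, and let $S$ be a Hermitian bundle of rank $N$ with a smooth Clifford multiplication $c$ for $\kappa$. We orient $P$ so that $S$ is locally isomorphic to the spinor bundle.

\begin{defi}
Let $A$ be a self-adjoint operator on $L_2(P,S)$ which extends a smooth first order differential operator on $C_c^\infty(P,S)$ with $i[A,\phi]=c(d\phi)$. We call $A$ tame if
\begin{enumerate}
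\item[(T1)] bounded locally Lipschitz functions with bounded gradient preserve $\dom(A)$;
\item[(T2)] $\|1_{P\setminus K}R_A\|_{n,\infty}\to0$ as the compact set $K$ exhausts $P$.
\end{enumerate}
A weight is a bounded measurable function $\rho\geq1$ which equals $1$ outside a compact set. An admissible operator is one of the form $D=A_\rho=\rho^{-1/2}A\rho^{-1/2}$ with $A$ tame. Its metric is $h=\rho^2\kappa$, and we write $\Vol(D)=\Vol(P,h)$.
\end{defi}

An admissible operator satisfies (T1), and its commutators are given by a Clifford multiplication for $h$. By ellipticity, $H^1_{\mathrm{comp}}\subset\dom(A)\subset H^1_{\mathrm{loc}}$. If $|\xi|_\kappa\geq m|\xi|$ for all covectors over a compact subset $K$ of a chart, then in a unitary trivialisation
\begin{equation}\label{garding}
 \|\nabla u\|_{L_2(K)}\leq 2m^{-1}\|Au\|+C_{A}\|u\|,\quad u\in\dom(A).
\end{equation}
It is important that the first constant depends only on $m$.

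\begin{lem}\label{weight lemma}
If the weights $\rho,\rho'$ have a fixed bound and equal $1$ outside a fixed compact set, then $\|R_{A_\rho}-R_{A_{\rho'}}\|_{n,\infty}\leq C\|\rho-\rho'\|_n$. Every admissible $D$ satisfies $\Nc_D(\lambda)\sim c_n\Vol(D)\lambda^n$.
\end{lem}
\begin{proof}
We have $R_{A_\rho}=\rho^{1/2}G_\rho\rho^{1/2}$, where $G_\rho=(A-i\rho)^{-1}$. The operators $G_\rho$ and $G_\rho^*$ are uniformly bounded into $\dom(A)$, and $G_\rho-G_{\rho'}=iG_\rho(\rho-\rho')G_{\rho'}$. The first assertion follows from (F1).

For the second we may therefore take $\rho$ smooth, in which case $D$ is tame. By (T2), $R_D$ is the limit in $\Lc_{n,\infty}$ of operators $\chi R_D\chi$ with $\chi\in C_c^\infty(P)$, $\chi\uparrow1$. These are pseudodifferential with principal symbol $\chi^2c(\xi)^{-1}$, and (F2) applies.
\end{proof}

\subsection{Closeness}
Norm resolvent convergence does not preserve Weyl's law, so we also keep track of the numbers
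\begin{equation*}
 \theta_l(D)=c_n^{-1}\sup_{k\geq l}k\,\mu(k,R_D)^n.
\end{equation*}
For admissible $D$ they decrease to $\Vol(D)$. If $D$ acts on a closed subspace of a Hilbert space, we extend $R_D$ by zero. We say that $D'$ is \emph{$(\eps,W)$-close} to $D$ if
\begin{equation*}
 \|R_{D'}-R_D\|\leq\eps,\qquad\theta_l(D')\leq\eps+\max\{\theta_l(D),W\}\quad\text{for all }l.
\end{equation*}
Along a chain of such steps the numbers $\eps$ add up, while $W$ is replaced by its largest value.

Suppose that $R_{D_m}\to R_D$ in norm, and that for some $l_0$ we have $\theta_{l_0}(D_m)\leq W$ for all large $m$. Since the first $l_0$ singular values converge, $D_m$ is $(\eps,W)$-close to $D$ for large $m$. Such an $l_0$ exists if $\Nc_{D_m}(\lambda)\leq c_nW\lambda^n$ for all $\lambda\geq\lambda_0$ and all $m$. By Ky Fan's inequality, it also exists if $R_{D_m}\to R_D$ in $\Lc_{n,\infty}$, where $D$ is admissible and $W>\Vol(D)$.

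\begin{lem}\label{weak lemma}
Let $D=A_\rho$ be admissible. Let $B_m$ be smooth symmetric first order operators, supported in a fixed compact set, such that
\begin{equation*}
 \|B_mu\|\leq\delta\|Au\|+C\|u\|,\quad u\in\dom(A),
\end{equation*}
and $\langle B_mu,v\rangle\to0$ for $u,v\in C_c^\infty(P,S)$. Suppose that $\delta'=\delta\|\rho\|_\infty^{1/2}<1$ and $W>(1-\delta')^{-n}\Vol(D)$. Then $D_m=(A+B_m)_\rho$ is $(\eps,W)$-close to $D$ for large $m$.
\end{lem}
\begin{proof}
Put $B_m'=\rho^{-1/2}B_m\rho^{-1/2}$. Then $\|B_m'u\|\leq\delta'\|Du\|+C\|u\|$. Hence $D_m$ is self-adjoint on $\dom(D)$, and $R_{D_m}=Y_mR_D$ with $Y_m$ uniformly bounded. Thus $R_{D_m}-R_D=-Y_mR_DB_m'R_D$. The operators $B_m'R_D$ and $R_DB_m'$ are uniformly bounded, and the matrix entries of $B'_m$ in an eigenbasis of $D$ tend to zero. Approximating $R_D$ by its finite rank spectral truncations, we get $\|R_DB_m'R_D\|\to0$. Finally, $\Nc_{D_m}(\lambda)\leq\Nc_D((\lambda+C)/(1-\delta'))$ by the min-max principle.
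\end{proof}

If the symbol of $A+B_m$ is again a Clifford multiplication, then $A+B_m$ is tame, because the domain has not changed.

\subsection{Decreasing the metric}
For inner products $h,q$ on an $n$-dimensional space, let $v=v(h,q)\in(0,\infty)^n$ list the square roots of the eigenvalues of $q$ with respect to $h$. We write $h\succ q$ if
\begin{equation}\label{cone}
 (1,\ldots,1)-v=\sum_{i<j}s_{ij}(\mathbf e_i+\mathbf e_j)\quad\text{with all }s_{ij}>0.
\end{equation}
Since $n\geq3$, this is an open condition. It implies $h\geq q$. It holds if $h\geq4q$: then $w_i=1-v_i\in[\frac12,1)$, and we may take
\begin{equation*}
 s_{ij}=\frac{(n-1)(w_i+w_j)-\sum_lw_l}{(n-1)(n-2)}.
\end{equation*}
If \eqref{cone} holds with $s_{ij}\geq0$, then $h\succ\sigma q$ for $0<\sigma<1$, since $(1,\ldots,1)$ is a positive multiple of $\sum_{i<j}(\mathbf e_i+\mathbf e_j)$.

\begin{lem}\label{twist lemma}
Let $D=A_\rho$ be admissible, $\eps>0$ and $W>\Vol(D)$. Let $\overline B$ be a closed ball in a chart, and let $q_0$ be a constant metric such that $\kappa\succ q_0$ and $\min_iv_i(\kappa,q_0)>m>0$ on $\overline B$. There is a tame $A'$, equal to $A$ outside a compact subset of $B$, such that $A'_\rho$ is $(\eps,W)$-close to $D$, the metric $\kappa'$ of $A'$ satisfies the same two conditions, and
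\begin{equation*}
 \Vol(B,\rho^2\kappa')<\Vol(B,\rho^2q_0)+\eps.
\end{equation*}
\end{lem}
\begin{proof}
Use linear coordinates in which $q_0$ is Euclidean. In a suitable trivialisation $c(\xi)=\gamma(\Phi\xi)$, where $\gamma$ is the Euclidean Clifford multiplication and $\Phi$ is a smooth invertible matrix function. The singular values of $\Phi$ are $v=v(\kappa,q_0)$. For a small $\delta_0>0$ put
\begin{equation*}
 t(x)=\min\Big\{\delta_0,\ n^{-2}\sum_i(1-v_i(x))\Big\}.
\end{equation*}

We describe one step. At a point $x_0\in B$ write $\Phi(x_0)=O_1\diag(v)O_2$ with $O_1,O_2$ orthogonal. Let $s_{ij}$ be the largest coefficient in \eqref{cone}, so that $s_{ij}>t(x_0)$. Put $b=O_1(E_{ij}-E_{ji})O_2$, where $E_{ij}$ are the matrix units. The singular values of $\Phi(x_0)+sb$ are
\begin{equation*}
 v+\tau(\mathbf e_i+\mathbf e_j),\qquad\tau=\sqrt{\bar v^2+s^2}-\bar v\in[0,|s|],\quad\bar v=\tfrac12(v_i+v_j).
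\end{equation*}
Fix $\eta>0$. For $x$ near $x_0$ and $|s|\leq t(x_0)$, the matrix $\Phi(x)+sb$ therefore satisfies both conditions of the lemma, and $|\det(\Phi(x)+sb)|\geq(1-\eta)|\det\Phi(x)|$. Since $b$ has rank two and $n\geq3$, there is a unit vector $\omega$ with $b\omega=0$.

By Vitali's theorem, choose finitely many disjoint balls in $B$ of this kind, with data $x_l,b_l,\omega_l$, and cut-off functions $0\leq\chi_l\leq1$ supported in them, such that $\sum_lt(x_l)^2\int\chi_l^2\geq\frac12\int_Bt^2$. Put
\begin{equation*}
 \Psi_\nu(x)=\sum_lt(x_l)\chi_l(x)\cos(\nu\,\omega_l\cdot x)\,b_l,\qquad
 B_\nu=\frac12\sum_{j=1}^n\{\gamma(\Psi_\nu\mathbf e_j),-i\partial_j\},
\end{equation*}
where braces denote the anticommutator. As $b_l\omega_l=0$, the divergence $\sum_j\partial_j\Psi_\nu\mathbf e_j$ is bounded independently of $\nu$. By \eqref{garding},
\begin{equation*}
 \|B_\nu u\|\leq C_n\delta_0m^{-1}\|Au\|+C\|u\|,
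\end{equation*}
with $C$ independent of $\nu$. Also $\Psi_\nu\to0$ weakly as $\nu\to\infty$. Thus Lemma \ref{weak lemma} applies to $A+B_\nu$, whose matrix is $\Phi+\Psi_\nu$. For large $\nu$ the step increases $\int_B\tr(\Phi^*\Phi)$ by at least $\frac13\int_Bt^2$.

Now fix $W'$ with $\Vol(D)<W'<W$. Choose $\delta_0$, in terms of $m,\rho,W'$ and $W$ only, so that Lemma \ref{weak lemma} applies with this $W$ whenever the volume is below $W'$. We always have $\int_B\tr(\Phi^*\Phi)\leq n|B|$. So, given $\sigma>0$, after at most $M=3n|B|/\sigma$ steps we reach a matrix function with $\int_Bt^2<\sigma$. If $\sigma$ is small, then $|\det\Phi|\geq m^n$ is close to $1$ in measure. This gives the volume estimate, because the volume density of $\kappa$ is $|\det\Phi|^{-1}$. Having fixed $M$, we take $\eta$ so small that all volumes stay below $W'$, and make each step $(\eps/M,W)$-close.
\end{proof}

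\subsection{Thin connected sums}
Write points of $\Rl^n$ as $p=(x,y)\in\Rl^{n-2}\times\Rl^2$, and put $\bar y=(y_1,-y_2)$. Let $\Delta=\{|x|\leq1,\ y=0\}$.

\begin{lem}\label{tube lemma}
Let $D=A_\rho$ be admissible, $\eps>0$ and $W>\Vol(D)$. Suppose that $\Delta$ lies in a chart where $\rho=1$, and let $\kappa_1\geq\kappa$ be a smooth metric near $\Delta$. There is a tame $A'$, equal to $A$ outside an arbitrarily small neighbourhood of $\Delta$, whose metric there lies between $\kappa$ and $\kappa_1$, such that $A'_\rho$ is $(\eps,W)$-close to $D$ and $A'$ is the spin Dirac operator of $\kappa_1$ near $\Delta$.
\end{lem}
\begin{proof}
Near $\Delta$ choose smooth families of Clifford multiplications $c_s$ for $(1-s)\kappa+s\kappa_1$ and of Hermitian potentials $V_s$, $0\leq s\leq1$. For a smooth function $s$ put
\begin{equation*}
 A[s]=\frac12\sum_j\{c_{s(p)}(dp_j),-i\partial_j\}+V_{s(p)}.
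\end{equation*}
We arrange that $A[0]=A$ and that $A[1]$ is the spin Dirac operator of $\kappa_1$, up to a unitary isomorphism of bundles. We pass from $s=0$ to $s=1$ in $M$ steps.

Suppose that $s=l/M$ near $\Delta$. Replace $s$ by $s+\chi_m/M$, where
\begin{equation*}
 \chi_m(x,y)=\chi(x)\,\chi'\big(m^{-1}\log|y|^{-1}\big).
\end{equation*}
Here $\chi$ and $\chi'$ are smooth with values in $[0,1]$, $\chi=1$ near the closed unit ball and has slightly larger support, $\chi'=0$ on $(-\infty,1]$ and $\chi'=1$ on $[2,\infty)$. For large $m$, the function $\chi_m$ is supported where $s=l/M$, and $|\nabla\chi_m|\leq C_\chi+C(|y|\log|y|^{-1})^{-1}$. Recall Hardy's inequality
\begin{equation*}
 \big\|(|y|\log|y|)^{-1}u\big\|\leq2\|\nabla_yu\|,\quad u\in C_c^\infty(\{|y|<1\}).
\end{equation*}
Together with \eqref{garding}, it shows that $B_m=A[s+\chi_m/M]-A[s]$ satisfies the bound of Lemma \ref{weak lemma} with $\delta=C/M$, where $C$ is independent of $l$, $m$ and $M$. The coefficients inside the anticommutators are bounded and their supports shrink to a null set, so $\langle B_mu,v\rangle\to0$. The change of volume also tends to zero. It remains to choose $M$ large and to apply Lemma \ref{weak lemma} $M$ times.
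\end{proof}

Let $g_{\Sb}=4(1+|p|^2)^{-2}dp^2$ be the round metric. For small $\delta>0$ define the lens
\begin{equation*}
 E_\delta=\{2|y|<\delta(1-|x|^2-|y|^2)\}=\{|x|<1,\ |y|<\ell_\delta(x)\}.
\end{equation*}
The function $\ell_\delta$ vanishes for $|x|=1$, and it is $O(\delta)$ together with its gradient. Let $\alpha$ and $\beta$ be positively oriented charts of $P$, defined near $\Delta$ and with disjoint images. Remove the images of $E_\delta$ and of the rim $\partial\Delta$, and glue $\alpha(x,y)$ to $\beta(x,\bar y)$ for $(x,y)\in\partial E_\delta\setminus\partial\Delta$. Call the result $P_\delta$. Up to a null set it is a subset of $P$. The following lemma is proved in Appendix \ref{neck appendix}.

\begin{lem}\label{neck lemma}
There is a constant $C_n$ with the following property. Let $D$ be admissible. Suppose that, in both charts near $\Delta$, we have $\rho=1$ and $D$ is the spin Dirac operator of $r^2g_{\Sb}$. Let $\eps>0$ and $W>\Vol(D)+C_nr^n$. Then for small $\delta$ there is an admissible operator on $L_2(P_\delta,S)\subset L_2(P,S)$ which is $(\eps,W)$-close to $D$. It agrees with $D$ outside the images of $E_{C\delta}$, and its metric lies between $h$ and $4h$.
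\end{lem}

\section{Main construction}

\subsection{Models}
Let $f:P\to X\subset\Rl^d$ be locally Lipschitz, let $h$ be a metric on $P$, and let $G\subset P$ be an open set on which $f$ is injective. A \emph{wall} is a positively oriented smooth chart $\beta:\Oc\to P$, where $\Oc\subset\Omega\times\Rl\times I$ is an open neighbourhood of $\Omega\times\{0\}\times I$, the set $\Omega\subset\Rl^{n-2}$ is open and $I$ is an open interval, such that
\begin{equation*}
 \beta(x,y)\in G\ \text{ for }y_1>0,\qquad f\beta(x,y)=\zeta(x)\ \text{ for }y_1\leq0,\qquad|\partial_x(f\beta)|\leq1,
\end{equation*}
for some map $\zeta:\Omega\to X$. A point is \emph{attached} to the wall if, in a neighbourhood of it, $f=\zeta\circ\pi$ for a smooth submersion $\pi$ into $\Omega$ with $|d\pi|_h\leq\frac13$. The attached points form an open set disjoint from $\overline G$, while $\beta(\Omega\times\{0\}\times I)\subset\overline G\setminus G$.

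\begin{defi}
A model $(P,D,f,G)$ consists of an admissible operator $D$ on $P$, with weight $\rho$ and metric $h$, a locally Lipschitz map $f:P\to X$ and an open set $G\subset P$, such that:
\begin{enumerate}
\item $f$ is injective and locally bi-Lipschitz on $G$, and $f(G)$ has full measure;
\item $h\succ q$ almost everywhere on $G$, where $q=f^*g$;
\item outside a compact subset of $G$ we have $\rho=1$ and $|df|_h\leq\frac12$;
\item almost every point of $P\setminus G$ is attached to one of finitely many walls with disjoint images.
\end{enumerate}
\end{defi}

Note that $|df|_h\leq\frac12$ implies $h\geq4q$, and hence $h\succ q$, on $G$. The topological hypothesis enters only through the next lemma, which is proved in Appendix \ref{model appendix}.

\begin{lem}\label{initial lemma}
If $X$ is $K$-orientable, then a model exists.
\end{lem}

A model $(P',D',f',G')$ is an \emph{$(\eps,W)$-refinement} of $(P,D,f,G)$ if, up to null sets:
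\begin{itemize}
\item $P'\subset P$, with the same bundle, and $D'$ is $(\eps,W)$-close to $D$;
\item $G\cap P'\subset G'$ and $\Vol(G\setminus P',q)\leq\eps$;
\item $f'=f$ on $G\cap P'$, $|f'-f|\leq\eps$ on $P'$, and $h'\geq h$ on $P'\setminus G'$.
\end{itemize}
Refinements compose in the same way as closeness does. The excess volume of a model is the sum of two non-negative terms,
\begin{equation}\label{excess}
 \Vol(D)-\Vol(X,g)=\Vol(P\setminus G,h)+\big(\Vol(G,h)-\Vol(G,q)\big).
\end{equation}
We reduce them one at a time.

\begin{lem}\label{absorption lemma}
Let $\eps>0$ and $W>\Vol(D)$. Every model has an $(\eps,W)$-refinement with $\Vol(D')<\Vol(D)+\eps$ and $\Vol(P'\setminus G',h')<\eps$.
\end{lem}
\begin{proof}
It is enough to reduce $\Vol(P\setminus G,h)$ by the factor $\frac78$, since this can be repeated finitely many times.

Cover two thirds of the volume of $P\setminus G$ by finitely many relatively compact, positively oriented charts, whose closures consist of attached points and in which $\pi(x,y)=x$. By Vitali's theorem they contain finitely many disjoint closed boxes $\{|x-x^0|\leq r,\ |y-y^0|\leq r\}$, of radii $r\leq r_0$, which cover half of this volume. Fix a compact subinterval of $I$ for each wall, and assign to the boxes distinct points $a$ of these subintervals. For a given box, let $\alpha$ be the rescaled chart in which it becomes $\{|x|\leq1,\ |y|\leq1\}$, and near $\Delta$ put
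\begin{equation*}
 \tilde\beta(x,y)=\beta\big(x^0+rx,(0,a)+ry\big).
\end{equation*}
Then $f\alpha(x,y)=f\tilde\beta(x,0)$. The boxes and the discs $\tilde\beta(\Delta)$ are pairwise disjoint compact sets which miss $G$. There is a constant $L$, independent of $r_0$, such that near $\Delta$
\begin{equation*}
 \alpha^*h\leq(Lr)^2g_{\Sb},\qquad\tilde\beta^*h\leq(Lr)^2g_{\Sb},\qquad|d(f\tilde\beta)|\leq Lr/10.
\end{equation*}
Take $r_0$ so small that $\Vol(D)+C_n(Lr_0)^n<W$.

For each box in turn, apply Lemma \ref{tube lemma} in both charts with $\kappa_1=(Lr)^2g_{\Sb}$, and then apply Lemma \ref{neck lemma}. This only increases the metric, and changes the volume as little as we wish. On the remaining part of the box define $f'\alpha=f\tilde\beta\circ\Theta$, where
\begin{equation*}
 \Theta(x,y)=\Big(x,\ \ell_\delta(x)\,\frac{1-|y|}{1-\ell_\delta(x)}\,\frac{\bar y}{|y|}\Big),\quad|x|<1,\ \ell_\delta(x)\leq|y|<1.
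\end{equation*}
Elsewhere put $f'=f$. On $\partial E_\delta$ the map $\Theta$ is the gluing map, and at the outer boundary of the box it tends to $(x,0)$. So $f'$ is continuous, and $|f'-f|=O(\delta)$.

For small $\delta$ we have $|d\Theta|\leq2$. This gives $|df'|_{h'}\leq\frac12$ in a small neighbourhood of $\alpha(\Delta)$, where the metric is at least $(Lr)^2g_{\Sb}$. Outside this neighbourhood the derivative of the second component of $\Theta$ tends to zero uniformly as $\delta\to0$. There $|df'|_{h'}\leq|\partial_x(f\beta)|\,|d\pi|_h+o(1)\leq\frac12$.

The map $\Theta$ is a diffeomorphism from the interior of its domain onto $E_\delta\setminus\Delta$, and it preserves the sign of $y_1$. Form $G'$ by removing $\tilde\beta(\overline{E_\delta})$ from $G$ and adding the half $y_1>0$ of this interior, for each box. Then $f'$ is injective and locally bi-Lipschitz on $G'$, and its image differs from $f(G)$ by a null set. On the half $y_1<0$ we have $f'=f$, so those points are still attached. To retain the walls, replace each $I$ by a subinterval whose closure contains no assigned point, take all the above neighbourhoods thin, and shrink $\Oc$ to avoid the modified sets. We obtain a model, which is the required refinement. For small $r_0$ and $\delta$, more than a third of the volume of each box has passed into $G'$.
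\end{proof}

\begin{lem}\label{metric lemma}
Let $\eps>0$ and $W>\Vol(D)$. Every model has an $(\eps,W)$-refinement with the same $P$, $f$ and $G$, with $h'=h$ outside $G$, and with $\Vol(G,h')<\Vol(G,q)+\eps$.
\end{lem}
\begin{proof}
Write $D=A_\rho$ and $\tilde q=\rho^{-2}q$, so that $\kappa\succ\tilde q$. Let $\eta>0$. Choose a finite union $G_0\Subset G$ of relatively compact charts with $\Vol(G\setminus G_0,h)<\eta$. In these charts $\tilde q$ is bounded with bounded inverse.

Let $x_0\in G_0$ be a point of approximate continuity of $\tilde q$ with $\kappa(x_0)\succ\tilde q(x_0)$. Put $q_0=(1+\eta')\tilde q(x_0)$, where $0<\eta'<\eta$ is so small that $\kappa(x_0)\succ q_0$. Choose $0<m<\min_iv_i(\kappa(x_0),q_0)$. The inner products $\kappa'$ which satisfy \eqref{cone} relative to $q_0$ with $s_{ij}\geq0$, and have $\min_iv_i\geq m$, form a compact set. All of them satisfy $\kappa'\succ\tilde q(x_0)$. So $x_0$ is a density point of the set of $x$ for which
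\begin{equation}\label{good points}
 q_0\leq(1+\eta)\tilde q(x)\quad\text{and}\quad\kappa'\succ\tilde q(x)\text{ for all such }\kappa'.
\end{equation}
By Vitali's theorem there are finitely many disjoint closed balls, centred at such points and covering $G_0$ up to volume $\eta$, on which the hypotheses of Lemma \ref{twist lemma} hold. We may require that the set $E$ of points of these balls where \eqref{good points} fails has measure as small as we please.

There is a constant $C_0$, independent of the balls, with $C_0^2q_0\geq4\tilde q$ in each ball. Multiply $\rho$ by $C_0$ on $E$. By Lemma \ref{weight lemma}, this is an $(\eps/2,W)$-close change which keeps the volume below $W$, if $E$ is small enough. Then apply Lemma \ref{twist lemma} in each ball. The new metric satisfies $h'\geq4q$ on $E$, and $h'\succ q$ on the rest of the balls by \eqref{good points}. Hence we have a model. Its volume on $G$ exceeds $(1+\eta)^{n/2}\Vol(G,q)+2\eta$ by an arbitrarily small amount at most.
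\end{proof}

\subsection{Passage to the limit}

\begin{thm}\label{main thm}
Let $X$ be a closed connected Lipschitz manifold of dimension $n\geq3$, and let $g$ be any bounded measurable Riemannian metric on $X$. There is a Dirac operator on $(X,g)$ obeying Weyl's law if and only if $X$ is $K$-orientable.
\end{thm}
\begin{proof}
Necessity is Theorem \ref{necessity}. Let $X$ be $K$-orientable. By Lemmas \ref{initial lemma}, \ref{absorption lemma} and \ref{metric lemma}, there are models $(P_j,D_j,f_j,G_j)$, $j\geq1$, with $\Vol(D_j)\to\Vol(X,g)$, such that the $(j+1)$st is an $(\eps_j,W_j)$-refinement of the $j$th. Here $W_j=\Vol(D_j)+1/j$, and we may choose $\eps_j\leq\eps_{j-1}/2$ after the $j$th model is known. We impose two conditions on $\eps_j$ below.

\emph{The Hilbert space.} Let $P_\infty=\bigcap_jP_j$, and let $\nu$ be the volume measure of the first model. By \eqref{excess}, $\nu(P_j\setminus G_j)\leq\Vol(P_j\setminus G_j,h_j)\to0$. Thus the sets $G_j\cap P_\infty$ increase to $P_\infty$ up to a null set. Define $f=f_j$ on $G_j\cap P_\infty$. The image of this set misses a subset of $X$ of volume at most $2\eps_j$. So $f:P_\infty\to X$ is a bijection modulo null sets, and it preserves null sets in both directions. After a measurable trivialisation of $S$, it identifies $L_2(P_\infty,S)$ with $H=L_2(X,\Cplx^N)$. Since $h_j\geq f_j^*g$ on $G_j$, it also follows from \eqref{excess} that $(f_j)_*h_j\to g$ in measure.

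\emph{The operator.} Let $p_j$ and $p$ be the projections of $L_2(P_1,S)$ onto $L_2(P_j,S)$ and onto $H$. The resolvents $R_j=R_{D_j}$ converge in norm to a compact operator $R=pRp$, and
\begin{equation*}
 \|R-R_j\|\leq2\eps_j,\qquad R-R^*=2iR^*R=2iRR^*.
\end{equation*}
Fix a dense sequence $\{u_l\}$ in $L_2(P_1,S)$. For $l\leq j$ choose $w_{l,j}$ with $\|R_jw_{l,j}-p_ju_l\|<1/j$. Our first condition is that $\eps_j\|w_{l,j}\|<1/j$. Then $Rw_{l,j}\to pu_l$, so the normal operator $R$ has dense range in $H$. Hence $R=R_D$ for a self-adjoint operator $D$ on $H$, which is odd if $n$ is even.

\emph{The commutators.} For $\phi\in C^\infty(\Rl^d)$ put $\phi_j=\phi\circ f_j$ and $a_j=a_j(\phi)=i[D_j,\phi_j]$. These are endomorphisms of $S$ over $P_j$, and $a_j^2=|d\phi_j|^2_{h_j}$ is bounded uniformly in $j$. We have $[R_j,\phi_j]=iR_ja_jR_j$. Any weak$^*$ limit point $a=a(\phi)$ of $a_j$ is supported on $P_\infty$ and satisfies
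\begin{equation}\label{limit commutator}
 [R,\phi]=iRaR.
\end{equation}
This determines $a$, so $a_j\to a$ in the weak$^*$ topology. Comparing the two identities, we get
\begin{equation*}
 \|a_j-a\|_\infty\leq C,\qquad\|R_j(a_j-a)R_j\|\leq C\eps_j,
\end{equation*}
where $C$ depends only on $\phi$ and $(X,g)$.

The map $b\mapsto R_jbR_j$ is injective on bounded endomorphisms over $P_j$. By weak$^*$ compactness, if $\eps_j$ is small enough, then every $b$ with $\|b\|_\infty\leq C$ and $\|R_jbR_j\|\leq C\eps_j$ satisfies $|\int\tr(a_jb)\,d\nu|<1/j$. Our second condition is that this holds for the $d$ coordinate functions $\phi$. For these functions,
\begin{equation*}
 \int\tr\,(a_j-a)^2\,d\nu=\int\tr\big(a_j(a_j-a)\big)\,d\nu-\int\tr\big(a(a_j-a)\big)\,d\nu\to0.
\end{equation*}
It follows that $a(\phi)^2=|d\phi|_g^2$ for all linear $\phi$. Hence $a(\phi)=c(d\phi)$ for a Clifford multiplication $c$ for $g$. By the chain rule the same holds for all smooth $\phi$. A Lipschitz function is a uniform limit of smooth functions with uniformly bounded gradients, and the differentials then converge weak$^*$. So \eqref{limit commutator} holds with $a=c(d\phi)$ for every Lipschitz $\phi$. This says that $\phi$ preserves $\dom(D)$ and that $i[D,\phi]=c(d\phi)$.

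\emph{Weyl's law.} For all $j$ and $l$ we have
\begin{equation*}
 \theta_l(D)\leq2\eps_j+\max\Big\{\theta_l(D_j),\ \sup_{i\geq j}W_i\Big\}.
\end{equation*}
Letting $l\to\infty$ and then $j\to\infty$, we obtain $\limsup\lambda^{-n}\Nc_D(\lambda)\leq c_n\Vol(X,g)$. The opposite inequality is \eqref{lower weyl}.
\end{proof}

\begin{cor}
On each of the following, every bounded measurable metric has a Dirac operator which obeys Weyl's law and Connes' trace formula:
\begin{enumerate}
\item a closed Lipschitz manifold, $n\geq3$, homotopy equivalent to a closed smooth spin$^c$ manifold;
\item a closed oriented Lipschitz four-manifold;
\item the product of Freedman's $E_8$-manifold with a circle, which has no piecewise linear structure.
\end{enumerate}
\end{cor}
\begin{proof}
A map of degree one sends a $K$-orientation to a $K$-orientation. This gives (1). It also gives (2), since a four-dimensional homology class is represented by a smooth oriented four-manifold, and such a manifold is spin$^c$. The same argument shows that the $E_8$-manifold is $K$-orientable, and hence so is its product with a circle. This product has a Lipschitz structure by \cite{Sul79}.
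\end{proof}

\section{Conclusion}
The Dirac operator, the principal symbol mapping and Connes' trace theorem require neither a smooth structure nor any continuity of the metric. They require a fundamental class in $K$-homology, and Weyl's law is the analytic condition which detects it.

The operators constructed here are not canonical. They depend on a sequence of choices, and we do not claim any formula of Lichnerowicz type for them. We have also not identified the class $[D]$ among the $K$-orientations of $X$. It would be of interest to know whether every $K$-orientation occurs, and whether a $KO$-orientation yields a Dirac operator with a real structure. The second question needs a substitute for Theorem \ref{baas}.

\appendix

\section{Connected sums along a disc of codimension two}\label{neck appendix}

This appendix is devoted to the proof of Lemma \ref{neck lemma}. We first join two round spheres, using the conformal equivalence between $\Sb^n\setminus\Sb^{n-3}$ and $\Hb^{n-2}\times\Sb^2$. Products of this kind are used for surgery in \cite{ADH2}.

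We need an elementary estimate. Let $A$ be self-adjoint and invertible, let $E$ be a projection, and suppose that $\Tr(E1_{[0,\lambda]}(|A|))\leq v\lambda^e$ for all $\lambda>0$, where $e\geq2$. Then
\begin{equation}\label{simple cwikel}
 \big\|E|A|^{-1/2}\big\|_{2e,\infty}\leq C_ev^{1/2e}.
\end{equation}
Indeed, the part of $E|A|^{-1/2}$ where $|A|>\lambda$ has norm at most $\lambda^{-1/2}$, and the other part has squared Hilbert--Schmidt norm at most $2v\lambda^{e-1}$. So the $k$th singular value is at most $\lambda^{-1/2}+(2v\lambda^{e-1}/k)^{1/2}$. Take $\lambda=(k/v)^{1/e}$.

\subsection{The two-dimensional neck}
For large $T$, let $\varrho_T$ be a smooth function on $\Rl$ which equals $\mathrm{sech}(|t|-T)$ for $|t|\geq1$ and lies between this function and its double for $|t|\leq1$. The metric $\varrho_T^2(dt^2+d\vartheta^2)$ on $\Rl\times\Sb^1$ extends to a smooth sphere $\Sigma_T$. It consists of two unit spheres, each with a small cap removed, joined by a neck. Put $\Sigma_\infty=\Sb^2\sqcup\Sb^2$. Spinors on $\Sigma_T$ form a subspace of those on $\Sigma_\infty$. Let $d_T$ be the Dirac operator of $\Sigma_T$.

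\begin{lem}\label{surface lemma}
We have $\|d_T^{-1}-d_\infty^{-1}\|\to0$ as $T\to\infty$, and $\Nc_{d_T}(\lambda)\leq C\lambda^2$ for all $\lambda>0$, uniformly in $T$.
\end{lem}
\begin{proof}
Let $d_{\rm cyl}$ be the Dirac operator of the cylinder with the bounding spin structure. Then $|d_{\rm cyl}|\geq\frac12$, and $d_{\rm cyl}^{-1}$ has an operator-valued kernel of norm at most $e^{-|t-t'|/2}$. Points have zero capacity, so conformal covariance gives
\begin{equation*}
 d_T^{-1}=\varrho_T^{1/2}d_{\rm cyl}^{-1}\varrho_T^{1/2}.
\end{equation*}
The same formula holds for the two unit spheres, with $\mathrm{sech}(t\mp T)$ in place of $\varrho_T$. These functions differ from $1_{\{\pm t>0\}}\varrho_T$ by $O(e^{-T})$ uniformly. The two blocks of $d_T^{-1}$ which couple $t>0$ with $t<0$ tend to zero, by the kernel bound and dominated convergence. This proves the first assertion.

Apply \eqref{simple cwikel} with $e=2$ to the segments $j\leq t\leq j+1$. Since $\sum_j\sup_{[j,j+1]}\varrho_T^{1/2}$ is bounded, so is $\|\varrho_T^{1/2}|d_{\rm cyl}|^{-1/2}\|_{4,\infty}$. By H\"older's inequality, $\|d_T^{-1}\|_{2,\infty}$ is bounded.
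\end{proof}

\subsection{Joining two spheres}
Stereographic projection sends $p=(x,y)$ to the point $(u,w)\in\Sb^n\subset\Rl^{n-2}\times\Rl^3$, where
\begin{equation*}
 u=\frac{2x}{1+|p|^2},\qquad w=\frac{(2y,\,1-|p|^2)}{1+|p|^2}.
\end{equation*}
Put $\omega=|w|$, and regard $(u,\omega)$ as a point of the hemisphere model of the hyperbolic space $\Hb=\Hb^{n-2}$. The rim $\partial\Delta$ is the set $\omega=0$. Its complement is $\Hb\times\Sb^2$, with $g_{\Sb}=\omega^2(g_{\Hb}+g_{\Sb^2})$. The lens $E_\delta$ is the product of $\Hb$ with a cap of radius $\arctan\delta$. So two spheres glued as in Lemma \ref{neck lemma} form $\Hb\times\Sigma_T$, where $T\to\infty$ as $\delta\to0$. We give this manifold the metric $\omega^2(g_{\Hb}+g_{\Sigma_T})$.

For $T\leq\infty$ let $A_T=D_{\Hb}\otimes J+1\otimes d_T$ be the Dirac operator of the complete product metric, where $J$ is the grading on $\Sigma_T$. Define the self-adjoint operator $\Dc_T$ by
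\begin{equation*}
 \Dc_T^{-1}=\omega^{1/2}A_T^{-1}\omega^{1/2}.
\end{equation*}
By conformal covariance it extends the spin Dirac operator. Since $\partial\Delta$ has zero capacity, $\Dc_\infty$ is the usual Dirac operator of two round spheres.

\begin{lem}\label{sphere lemma}
The operators $\Dc_T$ are tame, $\|\Dc_T^{-1}-\Dc_\infty^{-1}\|\to0$, and $\Nc_{\Dc_T}(\lambda)\leq c_nC_n\lambda^n$ for a constant $C_n$ independent of $T$.
\end{lem}
\begin{proof}
Diagonalising $D_{\Hb}$, we write $A_T^{-1}$ as the family $(sJ+d_T)(s^2+d_T^2)^{-1}$, $s\in\Rl$. The functions $s/(s^2+\mu^2)$ and $\mu/(s^2+\mu^2)$, regarded as functions of $1/\mu$ on a bounded interval, are equicontinuous and vanish at zero. So the convergence follows from Lemma \ref{surface lemma}.

For $Y\subset\Hb$, homogeneity and the local Weyl law give $\Tr(1_Y1_{[0,\lambda]}(|D_{\Hb}|))\leq C\Vol(Y)(1+\lambda)^{n-2}$. By Lemma \ref{surface lemma}, $\Nc_{d_T}(\lambda)$ vanishes for small $\lambda$, and
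\begin{equation*}
 \Tr\big(1_{Y\times\Sigma_T}1_{[0,\lambda]}(|A_T|)\big)\leq C\Vol(Y)\lambda^n.
\end{equation*}
The shell $e^{-j-1}<\omega\leq e^{-j}$ has volume at most $Ce^{(n-2)j}$. By \eqref{simple cwikel}, its contribution to $\|\omega^{1/2}|A_T|^{-1/2}\|_{2n,\infty}$ is at most $Ce^{-j/n}$. Summing and using H\"older's inequality, we obtain the bound for $\Nc_{\Dc_T}$ and also (T2).

Finally, $\dom(\Dc_T)$ consists of the sections $\omega^{1/2}v$ with $v\in\dom(A_T)$ and $A_Tv\in\omega^{1/2}L_2$. A function as in (T1) has gradient $O(\omega)$ in the product metric, so it preserves this set.
\end{proof}

\begin{proof}[Proof of Lemma \ref{neck lemma}]
Choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ near both discs and $\chi_1$ is supported where $D$ is the Dirac operator of $r^2g_{\Sb}$. Put $\Dc=r^{-1}\Dc_T$, and define
\begin{equation*}
 D_\delta=\chi_1\Dc\chi_1+\chi_2D\chi_2
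\end{equation*}
on the sections $u$ with $\chi_1u\in\dom(\Dc)$ and $\chi_2u\in\dom(D)$. This symmetric operator agrees locally with $\Dc$ or with $D$. For imaginary $z\neq0$ put
\begin{align*}
 Q_\delta&=\chi_1(\Dc-z)^{-1}\chi_1+\chi_2(D-z)^{-1}\chi_2,\\
 K_\delta&=[D,\chi_1](\Dc-z)^{-1}\chi_1+[D,\chi_2](D-z)^{-1}\chi_2.
\end{align*}
Then $(D_\delta-z)Q_\delta=1+K_\delta$, and $\|K_\delta\|\leq\frac12$ for large $|z|$, uniformly in $\delta$. So $D_\delta$ is self-adjoint, with resolvent $Q_\delta(1+K_\delta)^{-1}$. Properties (T1) and (T2) are inherited from the two pieces, so $D_\delta$ is admissible. For $T=\infty$ the same formula gives the resolvent of $D$. Hence $R_{D_\delta}\to R_D$ in norm, by Lemma \ref{sphere lemma}.

The map $u\mapsto(\chi_1u,\chi_2u)$ is isometric, and
\begin{equation*}
 \|\Dc\chi_1u\|^2+\|D\chi_2u\|^2\leq\|D_\delta u\|^2+C^2\|u\|^2
\end{equation*}
with $C$ independent of $\delta$. By the min-max principle,
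\begin{equation*}
 \Nc_{D_\delta}(\lambda)\leq\Nc_D(\lambda+C)+c_nC_nr^n(\lambda+C)^n.
\end{equation*}
This is at most $c_nW\lambda^n$ for large $\lambda$, uniformly in $\delta$.
\end{proof}

\section{Construction of the initial model}\label{model appendix}

This appendix is devoted to the proof of Lemma \ref{initial lemma}. Let $X$ be $K$-orientable. Since the homology of $X$ vanishes above degree $n$, connective and periodic $K$-homology agree in degree $n$. By Theorem \ref{baas}, there is a closed $n$-dimensional Baas--Sullivan manifold with a map to $X$ which gives a generator of the local group at a point. This means that the map has degree one for a suitable orientation of $X$.

Attach the cones $C(M_i)$, and choose the metric and the spin$^c$ connection to be products in the collars. We obtain a compact space $\widehat P$, whose regular part $P$ is a spin$^c$ manifold. Near each singular point it is a Riemannian product
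\begin{equation}\label{product cone}
 Y\times C(M_{i_1})\times\cdots\times C(M_{i_l})
\end{equation}
with $Y$ smooth. The singular set has codimension at least five. As $X$ is a Lipschitz neighbourhood retract, we may take the degree one map $f:\widehat P\to X$ to be Lipschitz. Below we change $\widehat P$ by spin$^c$ surgeries in $P$, which preserve this description.

\subsection{The operator}
The analysis of a single cone in the next lemma is due to Chou \cite{Chou}.

\begin{lem}\label{cone lemma}
For suitable metrics on the $M_i$, the manifold $P$ carries a tame operator.
\end{lem}
\begin{proof}
The spin$^c$ Dirac operator of $M_i$ has index zero. Add to it an odd Hermitian potential for which the dimension of the kernel is minimal, and call the result $L_i$. If the kernel were non-zero, it would contain non-zero spinors $u,v$ of opposite chiralities. By unique continuation they would both be non-zero at some point. A small potential $V$ with $\langle Vu,v\rangle\neq0$ would then reduce the kernel. So $L_i$ is invertible, and after shrinking the metric we have $|L_i|\geq2$.

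On the infinite cone consider $A_i=-iJ\partial_r+r^{-1}L_i$, where $J$ is the grading on $M_i$. We have
\begin{equation*}
 A_i^2=-\partial_r^2+r^{-2}(L_i^2+iJL_i).
\end{equation*}
This is a direct sum of operators $-\partial_r^2+\mu(\mu+1)r^{-2}$ with $|\mu|\geq2$, each of which is in the limit point case. Hence $A_i^2$ is essentially self-adjoint, and
\begin{equation}\label{cone estimate}
 \|A_iu\|^2\geq\|\partial_ru\|^2+\tfrac12\|r^{-1}L_iu\|^2.
\end{equation}

The potential in $L_i$ is an odd element of the Clifford algebra of $M_i$. It therefore acts on the spinors of $P$ along the $i$th cone. Add these potentials, multiplied by $r^{-1}$ and by a radial cut-off function, to the spin$^c$ Dirac operator of $P$. On \eqref{product cone} the resulting operator $A$ is a sum of anticommuting operators, one for each factor, so $A^2$ is the sum of their squares. A partition of unity shows that $A$ is essentially self-adjoint on $C_c^\infty(P,S)$. This implies (T1).

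Cover the factors $Y$ and $M_i$ by coordinate balls. This covers $P$ by finitely many sets, each bi-Lipschitz equivalent to a bounded convex domain. By \eqref{cone estimate} and the ellipticity of $L_i$, the restrictions of $\dom(A)$ to these sets lie in $H^1$, when half-densities are divided by the square root of the volume density and written in radially parallel frames. Now (T2) follows from (F1).
\end{proof}

\subsection{The map}
In this subsection we allow arbitrary constants in place of the bounds $1$ and $\frac13$ in the definitions of walls and attached points. Call $f:\widehat P\to X$ \emph{prepared} over an open set $U\subset X$ if there is a compact set $Z\supset f(\widehat P\setminus P)$, of $(n-1)$-dimensional Hausdorff measure zero, such that:
\begin{enumerate}
\item $f$ is a locally bi-Lipschitz homeomorphism of $G=f^{-1}(U\setminus Z)$ onto $U\setminus Z$;
\item almost every point of $f^{-1}(U\cap Z)$ is attached to one of finitely many walls, which have disjoint images and satisfy $\zeta(\Omega)\subset Z$.
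\end{enumerate}
Our map is prepared over the empty set. The property passes to smaller open sets, by shrinking $\Omega$ and $\Oc$.

\begin{lem}\label{chart lemma}
Let $f$ be a Lipschitz map of degree one, prepared over $U$. Let $K_1\subset U$ be compact, and let $K_2$ be a compact subset of a chart. After spin$^c$ surgeries in $P$, there is a Lipschitz map of degree one which is prepared over a neighbourhood of $K_1\cup K_2$.
\end{lem}
\begin{proof}
Identify the chart with a subset of $\Rl^n$, and choose an open set $U_1$ with $K_1\subset U_1\Subset U$. Take a fine cubical grid, and a finite union $Q$ of closed cubes which contains $K_2$ in its interior. Let $\Gamma$ be the dual graph, whose edges join the centres of adjacent cubes. The coordinate projections of $Z$ to $\Rl^{n-1}$ are null sets, so after a translation $\Gamma$ misses $Z$. Let $\Gamma_0$ be the union of the edges which meet $Q$. We take the mesh so small that every edge which meets $\overline{U_1}$ lies in $U$.

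\emph{Step 1.} We arrange that $f$ is a locally bi-Lipschitz homeomorphism over a neighbourhood of $\Gamma_0$, and a diffeomorphism over a neighbourhood of each of its vertices.

Let a vertex lie in $U$. Near its preimage there is a point where $f$ has an invertible derivative. Rescale at that point and apply Theorem \ref{deformation}. After composition with a bi-Lipschitz homeomorphism of small support, $f$ becomes affine on a small ball. A small diffeomorphism of the chart moves the image of this ball over the vertex.

Let a vertex lie outside $U$. Make $f$ smooth over a small ball about it, with the vertex as a regular value. Given two preimages of opposite signs, remove the discs around them which map onto a smaller ball, and glue in a tube $\Sb^{n-1}\times[0,1]$ mapped to the boundary of that ball. Since the degree is one, we are eventually left with one preimage.

Edges contained in $U$ need no further change. For any other edge, use coordinates $(t,w)\in\Rl\times\Rl^{n-1}$ in which it is $[0,1]\times\{0\}$. Make $f$ smooth over a neighbourhood of the edge and transverse to it, without change near its ends. Its preimage is one arc and finitely many circles, and $w\circ f$ is a normal coordinate along each of them. Replace the tube $\Sb^1\times\overline{B^{n-1}}$ around each circle by $\overline{B^2}\times\Sb^{n-2}$. Keep $w$ as the coordinate on the second factor, and extend $t$ with values away from the ends. The spin$^c$ structure extends over this surgery, because the obstruction lies in degree three and the handle has index two. Along the arc, $f(\tau,w)=(t(\tau,w),w)$, with $t=\tau$ near the ends. A linear interpolation makes $t=\tau$ for all small $w$.

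These changes take place over small sets which miss $Z$, and the surgeries take place over sets which miss $\overline{U_1}$. So $f$ is still prepared over $U_1$. The conclusion of this step survives small translations of the grid. By Fubini's theorem we may therefore assume that the $(n-1)$-skeleton of the barycentric subdivision has a null preimage.

\emph{Step 2.} We collapse the rest of $Q$. Let $\Lambda$ be the $(n-2)$-skeleton of the grid, and put $Z_0=\Lambda\cap Q$. Each simplex of the barycentric subdivision is the join of its faces in $\Lambda$ and in $\Gamma$. So its points can be written as $(1-s)z+su$, with $z\in\Lambda$, $u\in\Gamma$ and $0\leq s\leq1$.

Choose $a<1$ so close to $1$ that $Q\cap\{s\geq a\}$ misses $Z$ and lies in the neighbourhood from Step 1. We also require that $\{s=a\}$ has a null preimage, which excludes countably many values. Let $\chi:\Lambda\to[0,1]$ be Lipschitz, equal to $1$ exactly on $Z_0$, and supported near $Z_0$. Define
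\begin{equation*}
 \psi\big((1-s)z+su\big)=(1-s')z+s'u,\qquad s'=(1-\chi(z))\,s+\chi(z)\frac{(s-a)_+}{1-a}.
\end{equation*}
We have $s'-s=O(s(1-s))$, $|dz|\leq C/(1-s)$ and $|du|\leq C/s$. Hence $\psi$ is Lipschitz. It preserves each simplex, and it extends by the identity to a map $X\to X$ of degree one. The preimage of $Z_0$ is
\begin{equation*}
 \mathcal C=\{z\in Z_0,\ s\leq a\}.
\end{equation*}
Solving for $s$, we see that $\psi:X\setminus\mathcal C\to X\setminus Z_0$ is a locally bi-Lipschitz homeomorphism.

\emph{Step 3.} We construct the new walls. Each open $(n-2)$-simplex $\sigma\subset Z_0$ is a face of an $n$-simplex in $Q$. The opposite face is half of an edge of $\Gamma_0$. Let $u(y_2)$, $y_2\in I$, parametrise a short open segment of it near the vertex. If $a$ is close enough to $1$, then
\begin{equation*}
 \beta_\sigma(x,y)=f^{-1}\big((1-a-y_1)x+(a+y_1)u(y_2)\big),\quad x\in\sigma,\ y_2\in I,\ y_1\text{ small},
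\end{equation*}
is a smooth chart, by Step 1. We have $\psi f\beta_\sigma(x,y)=x$ for $y_1\leq0$. Reversing $y_2$ if necessary, we make the chart positively oriented.

Up to a null set, $f^{-1}(\mathcal C)$ is a finite union of open sets $\mathcal B\subset P$. Each $\mathcal B$ is the preimage of the part $s<a$ of an open $n$-simplex with a face $\sigma\subset Z_0$, and $\psi f$ maps $\mathcal B$ into $\sigma$. Replace $\psi f$ on $\mathcal B$ by a smooth map $\pi:\mathcal B\to\sigma$ with bounded derivative and with $|\pi-\psi f|\leq\mathrm{dist}(\cdot,\widehat P\setminus\mathcal B)$. Make no change on the image of $\beta_\sigma$, near which the map is already a smooth submersion. By Thom's transversality theorem, we may take $\pi$ to be a submersion outside a closed null set. Let $f'$ be the resulting map, equal to $\psi f$ elsewhere. It is Lipschitz and has degree one.

Put $Z'=Z_0\cup\psi(Z)$ and $U'=X\setminus\psi\big(X\setminus(U_1\cup\mathrm{int}\,Q)\big)$. The open set $U'$ contains $\mathrm{int}\,Q$, and it contains $K_1$ if the mesh is small. The preimage of $U'\setminus Z'$ under $\psi$ lies in $(U_1\setminus Z)\cup(Q\setminus\mathcal C)$, and over this set $f$ is a locally bi-Lipschitz homeomorphism. This proves (1).

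A point of $(f')^{-1}(U'\cap Z')$ lies either in $f^{-1}(\mathcal C)$ or in $f^{-1}(U_1\cap Z\setminus\mathcal C)$. Almost every point of the first kind is attached to some $\beta_\sigma$. Almost every point of the second kind is attached to one of the old walls, restricted over $U_1\cap\psi^{-1}(U')\setminus\mathcal C$ and with $\zeta$ replaced by $\psi\circ\zeta$. The old walls may be shrunk to lie over a small neighbourhood of $Z$, and are then disjoint from the new ones. This proves (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{initial lemma}]
Cover $X$ by finitely many compact subsets of charts, and apply Lemma \ref{chart lemma} to each in turn. We obtain a map which is prepared over $X$. Let $D$ be the operator of Lemma \ref{cone lemma}, with $\rho=1$. Dilate the coordinate $x$ in each wall so that $|\partial_x(f\beta)|\leq1$. Then multiply the metric of $P$ by a large constant, and rescale $D$ accordingly, so that $|df|_h\leq\frac12$ and $|d\pi|_h\leq\frac13$. The result is a model.
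\end{proof}

\end{document}
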